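\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}

\title{Eventual regularity of large data solutions to the Boltzmann equation for fermions and Haldane statistics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent \bf Abstract.}\hspace{0.1in}
The Boltzmann equation for Haldane statistics, fermions included, is considered in a bounded domain of any dimension $d\geq 2$, with an in-flow close to equilibrium and arbitrary initial data of finite energy. The cut-off collision kernel may grow at any subquadratic power of the relative velocity. Weak solutions obeying the balance laws, and their weak limits, are shown to become strong after a time that does not depend on the initial datum. They then have bounded mass density and rapid velocity decay. For kernels such as hard spheres they also acquire Gaussian bounds, are unique from then on, and approach each other exponentially fast. For fermions, solutions in this class are constructed for all data.

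\footnotetext[1]{Key words; Haldane statistics, anyon, Fermi-Dirac statistics, quantum Boltzmann equation, eventual regularity, large data.}

\section{Exclusion statistics and the Boltzmann equation.}
Identical particles in the plane need not be bosons or fermions \cite{LM}, and the intermediate ones are known as anyons. Haldane \cite{H} described intermediate statistics in any dimension through a parameter $\alpha$, the number of states made unavailable by each added particle. The equilibria of such a gas were found by Wu \cite{W}. Its kinetic equation is due to Bhaduri, Bhalerao and Murthy \cite{BBM},
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=Q(f)=Q^+(f)-Q^-(f),\qquad Q^\pm(f)=\int_{\R^d\times S^{d-1}}B\,\Pi^\pm\,dv_*d\omega ,
\end{equation}
where
\[
\Pi^+=f'f'_*F(f)F(f_*),\quad \Pi^-=ff_*F(f')F(f'_*),\quad F(y)=(1-\alpha y)^\alpha(1+(1-\alpha)y)^{1-\alpha}.
\]
As usual $f,f_*,f',f'_*$ are the values of $f$ at $v$, $v_*$ and
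\[
v'=v-((v-v_*)\cdot\omega)\omega,\qquad v'_*=v_*+((v-v_*)\cdot\omega)\omega .
\]
We take $0<\alpha\leq1$. The value $\alpha=1$ gives Nordheim's equation for fermions \cite{N}. The unknown obeys the exclusion bound $0\leq f\leq\frac1\alpha$. On that interval the filling factor $F$ is concave, and $0\leq F\leq\frac1\alpha$. For $\beta>0$ and $\mu\in\R$, Wu's equilibrium $M(v)$ is defined by
\begin{equation}\label{M}
\frac{M}{F(M)}=m,\qquad m(v):=e^{\mu-\beta|v|^2}.
\end{equation}
It is comparable to $m$, and $\sup M<\frac1\alpha$.

For large data and $0<\alpha<1$, the space-homogeneous problem was solved in \cite{A}. Arkeryd and Nouri proved global well-posedness in a slab with two-dimensional velocities \cite{AN1}, and raised the question of large data in higher dimensions. They later treated three dimensions for kernels that are integrable in the relative velocity \cite{AN2}. For fermions, integrable kernels had been handled by Dolbeault \cite{D}, and in a domain by Allemand \cite{Al}. For non-integrable kernels such as hard spheres, Lions \cite{L} obtained weak solutions, with no bound on the mass density $\int f\,dv$ and no uniqueness. Strong solutions are known near equilibrium or vacuum, see e.g. \cite{OW}, \cite{Li}.

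The exclusion bound does not control the mass density, because a small amount of matter can fill a large ball of velocities. If $B$ is homogeneous of degree $\gamma$ and $d=3$, the scaling
\[
f\mapsto f(\lambda^{3+\gamma}t,\lambda^{2+\gamma}x,\lambda^{-1}v)
\]
preserves the equation and the exclusion bound. It multiplies the density by $\lambda^3$ and the energy by $\lambda^{-1-3\gamma}$. Maxwellian molecules and hard spheres are therefore supercritical with respect to the energy. Concentration of this kind does occur for the classical equation. For $\sqrt3<\gamma\leq2$, Jiang, Shao, Wei, Zhang and Zhou \cite{JSWZZ} constructed bounded solutions whose density blows up. Golding and Henderson \cite{GH} excluded it for the Landau equation for fermions with Coulomb forces, which corresponds to $\gamma=-3$.

For the classical Boltzmann equation, regularity and rates of relaxation far from equilibrium are known under the assumption of pointwise bounds in $(t,x)$ on velocity moments or on stronger norms \cite{DV}, \cite{GMM}, \cite{IS}, \cite{IL}, \cite{HJKLP}. Such bounds have been proved near equilibrium, see \cite{G} for bounded domains, and for data of large amplitude whose relative entropy is small in terms of that amplitude \cite{DHWY}.

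For the Navier-Stokes equations, which are also supercritical, Leray \cite{Le} showed that the possible singularities of his weak solutions are confined to a bounded time interval. The purpose of this paper is to prove a theorem of this type for (\ref{eq}).

\section{The main results.}
Let $d\geq2$, and let $\Omega\subset\{x\in\R^d;|x|\leq R\}$, $R\geq1$, be an open set of class $C^2$ with outer normal $n$. Write $\jp v=(1+|v|^2)^{1/2}$. The kernel $B(v,v_*,\omega)$ is measurable, is unchanged when $(v,v_*)$ is replaced by $(v_*,v)$ or by $(v',v'_*)$, and satisfies
\begin{equation}\label{B1}
0\leq B\leq B_0\jp{v-v_*}^\gamma\quad\text{for some }B_0>0,\ 0\leq\gamma<2 .
\end{equation}
For the asymptotic behavior it is further assumed that, for some $c_B,r_B>0$,
\begin{equation}\label{B2}
\gamma\leq1,\qquad\int B\,d\omega\geq c_B\quad\text{for }|v-v_*|\geq r_B .
\end{equation}
Hard spheres, cut-off hard and Maxwellian forces, and the kernels of \cite{AN1} satisfy both conditions.

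The gas exchanges particles with reservoirs at the boundary. With
\[
\Gamma_\pm=\{(x,v)\in\partial\Omega\times\R^d;\ \pm v\cdot n>0\},\qquad d\Gamma=|v\cdot n|\,dS(x)dv,
\]
the boundary condition is $f=g$ on $\R_+\times\Gamma_-$, where $g(t,x,v)$ is measurable and
\begin{equation}\label{g}
0\leq g\leq\frac1\alpha,\qquad|g-M|\leq\epsilon\,m^{3/4},\qquad 0\leq\epsilon\leq1 .
\end{equation}
This allows for reservoirs with slightly different temperatures and chemical potentials. The relative entropy $H$ and its dissipation $D$ are defined by
\begin{align*}
&u(y)=\log\frac{y}{F(y)},\qquad\eta(f)=\int_M^f(u(y)-u(M))dy,\qquad H(t)=\int\eta(f)dxdv,\\
&D(t)=\frac14\int B(\Pi^+-\Pi^-)\log\frac{\Pi^+}{\Pi^-}\,dxdvdv_*d\omega .
\end{align*}

A {\it weak solution} is a function $0\leq f\leq\frac1\alpha$ on $]0,\infty[\times\Omega\times\R^d$, with $\int\jp v^2fdxdv\in L^\infty_{loc}(]0,\infty[)$, which solves (\ref{eq}) in distributions and has trace $g$ on $\Gamma_-$. By Lemma \ref{gain} below, $Q^\pm(f)$ are integrable on bounded sets away from $t=0$. Hence $f$ is absolutely continuous along almost every characteristic, the traces exist, and Green's formula holds (cf.\ \cite{CIP}). For a function $\psi(x,v)$ set
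\[
[\psi]=\int\psi f\,dxdv,\qquad[\psi]_\Gamma=\int_{\Gamma_+}\psi f\,d\Gamma-\int_{\Gamma_-}\psi g\,d\Gamma .
\]
A weak solution is {\it dissipative} if $\int_{\Gamma_+}\jp v^2fd\Gamma\in L^1_{loc}(]0,\infty[)$ and, in distributions on $]0,\infty[$,
\begin{align}
&\frac d{dt}[1]+[1]_\Gamma=0,\qquad\frac d{dt}[x\cdot v]+[x\cdot v]_\Gamma=[|v|^2],\qquad\frac d{dt}[|v|^2]+[|v|^2]_\Gamma\leq0,\label{bal}\\
&\frac{dH}{dt}+D\leq\int_{\Gamma_-}\eta(g)d\Gamma .\label{ent}
\end{align}
These relations express the balance of mass, momentum, energy and entropy. Since they might be lost in a weak limit, we enlarge the class. A weak solution is {\it admissible} if it is the weak-$*$ limit in $L^\infty$ of a sequence of dissipative solutions. The kernels and in-flows may vary along the sequence, provided they satisfy (\ref{B1}) and (\ref{g}) with the same constants. In particular, dissipative solutions are admissible.

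\begin{theorem}\label{T1}
Assume (\ref{B1}) and (\ref{g}). There are $\epsilon_*>0$, $T_*>0$ and constants $(C_k)_{k\in\N}$, depending only on $d,\alpha,\Omega,B_0,\gamma,\beta,\mu$, such that for $\epsilon\leq\epsilon_*$ every admissible solution satisfies
\begin{equation}\label{main}
f(t,x,v)\leq C_k\jp v^{-k}\quad\text{for a.a. }(t,x,v)\in[T_*,\infty[\times\Omega\times\R^d,\quad k\in\N .
\end{equation}
On $[T_*,\infty[$ the solution is strong, in the sense that it is continuous into $L^1(\Omega\times\R^d)$ and that $\jp v^kQ^\pm(f)$ are bounded for all $k$. There it satisfies the local conservation laws for mass, momentum and energy.
\end{theorem}

\begin{theorem}\label{T2}
Assume also (\ref{B2}). There are positive $\epsilon_1,T_1,c,C$, depending only on the same parameters and on $c_B,r_B$, such that the following holds for $\epsilon\leq\epsilon_1$. Every admissible solution satisfies
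\[
f\leq\min\Big(\frac1\alpha-c,\ CM^{2/3}\Big),\qquad t\geq T_1 .
\]
Any two admissible solutions $f,\tilde f$ with the same kernel and in-flow satisfy
\begin{equation}\label{contr}
\int\frac{(f-\tilde f)^2(t)}{M}dxdv\leq Ce^{-c(t-s)}\int\frac{(f-\tilde f)^2(s)}{M}dxdv,\qquad T_1\leq s\leq t .
\end{equation}
If $g$ does not depend on time, all admissible solutions converge exponentially in this norm to one and the same stationary solution, which is the only admissible stationary solution. For $g=M$ it is $M$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\alpha=1$, and assume (\ref{B1}) and (\ref{g}). For every $f_0$ with $0\leq f_0\leq1$ and $\jp v^2f_0\in L^1(\Omega\times\R^d)$, there is an admissible solution with initial value $f_0$.
\end{theorem}

\noindent\underline{\bf Remarks.}\\
The initial datum does not enter the constants of Theorems \ref{T1} and \ref{T2}, not even through its energy. There is no restriction on the size of the domain or on the Knudsen number.\\
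The three theorems together apply to three-dimensional hard sphere fermions with any datum of finite energy.\\
The range of Theorem \ref{T1} contains the exponents $\sqrt3<\gamma<2$, for which bounded solutions of the classical equation can implode \cite{JSWZZ}.\\
Regularity here refers to (\ref{main}). No differentiability is claimed, since a cut-off equation transports discontinuities.\\
For $\alpha<1$, existence of large data solutions without truncation is not proved here. Theorems \ref{T1} and \ref{T2} apply to every admissible solution. The bound (\ref{main}) also holds uniformly for approximations that exist for all data, see the end of Section 6.

\medskip
Regularity and uniqueness before $T_*$ are not addressed. The corresponding problem for a closed system, such as the torus, is left open, because the proof uses that fast particles can leave the domain.

\medskip
The main difficulty is that small entropy does not exclude singularities. Above any speed $V$ there may be a little matter with an uncontrolled number of collisions. We do not estimate those collisions. All the matter above the speed $V$ is measured by a single test function, which is a convex function of a collision invariant and equals an invariant for large $v$. Collisions among fast particles then drop out, and the transport term drives the fast matter out of $\Omega$ at a rate growing with $V$. What remains is the exchange with slower particles, and this is controlled by dispersion and by an induction on $V$.

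Section 3 contains bounds for the gain term, the energy and the entropy. The induction is carried out in Section 4, which ends with the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5 and Theorem \ref{T3} in Section 6. Positive constants $c,C$ depend only on the parameters listed in the theorems, and further dependence is shown by subscripts. Inequalities hold almost everywhere, and functions of $x$ are extended by zero outside $\Omega$.

\section{Preliminaries on the gain term, the energy and the entropy.}
The vectors $a=v'-v$ and $b=v'_*-v$ are orthogonal, and $v_*-v=a+b$. Carleman's representation reads
\begin{equation}\label{carl}
\int\psi(a,b)\,dv_*d\omega=c\int_{\R^d}\frac{da}{|a|^{d-1}}\int_{a^\perp}\psi\,db=c\int_{\R^d}\frac{db}{|b|}\int_{b^\perp}\psi\,\frac{da}{|a|^{d-2}} .
\end{equation}
For non-negative functions $p,q$ on $\R^d$, set
\[
G_\gamma(p,q)(v)=\int\jp{v-v_*}^\gamma(p'q'_*+q'p'_*)dv_*d\omega,\qquad\nu_\gamma(p)(v)=\int\jp{v-w}^\gamma p(w)dw .
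\]
We shall also use
\[
\sigma=\frac1{d+2},\qquad\rho_k=\int\jp v^kf\,dv,\qquad\theta_V=\int_{|v|\geq V}|v|^2f\,dv .
\]
The first lemma refines the known fact that, for bounded $f$, the gain term is dominated by the collision frequency (cf.\ \cite{L}).

\begin{lemma}\label{gain}
Let $0\leq\gamma\leq2$ and $0\leq p,q\leq\frac1\alpha$. If $\nu_\gamma(p)(v)\leq y\leq z$ and $\nu_\gamma(q)(v)\leq z$, then
\begin{equation}\label{G}
G_\gamma(p,q)(v)\leq Cy^\sigma z^{1-\sigma}.
\end{equation}
In particular, for $0\leq f\leq\frac1\alpha$,
\begin{align}
&Q^\pm(f)\leq C\nu_\gamma(f),\label{Q1}\\
&Q^+(f)(v)\leq C\jp v^2\,\theta_{|v|/2}^{\,\sigma}\,\rho_2^{1-\sigma},\qquad|v|\geq1.\label{Q2}
\end{align}
\end{lemma}
\pf{Lemma \ref{gain}}
Let $\lambda>0$ and consider $\int\jp{v-v_*}^\gamma p'q'_*\,dv_*d\omega$. Where $|b|\leq\lambda|a|$, bound $q$ by $\frac1\alpha$ and use the first form of (\ref{carl}). Elsewhere bound $p$ by $\frac1\alpha$ and use the second form. The integral is then at most
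\[
C(1+\lambda)^2\lambda^{d-1}\nu_\gamma(p)+C(1+\lambda^{-1})^2\lambda^{-1}\nu_\gamma(q).
\]
Add the same inequality with $(p,q,\lambda)$ replaced by $(q,p,\lambda^{-1})$. For $\lambda\geq1$ this gives $G_\gamma(p,q)\leq C(\lambda^{d+1}y+\lambda^{-1}z)$, and the choice $\lambda=(z/y)^\sigma$ proves (\ref{G}).

The case $p=q=f$ gives (\ref{Q1}) for $Q^+$, and the bound for $Q^-$ is immediate. Since $|v'|^2+|v'_*|^2\geq|v|^2$, one of $|v'|$, $|v'_*|$ exceeds $|v|/2$. So (\ref{Q2}) follows by taking $q=f$ and $p(w)=f(w)\one_{|w|\geq|v|/2}$.\cqfd

In the rest of this section and in the lemmas of Section 4, $f$ is a dissipative solution.

\begin{lemma}\label{energy}
For $t\geq1$ it holds that $\int\jp v^2f(t)\,dxdv\leq C$.
\end{lemma}
\pf{Lemma \ref{energy}}
Let $E=[|v|^2]$, $\lambda\geq1$ and $\psi=|v|^2-\lambda x\cdot v$. Notice that
\[
|\lambda x\cdot v|\leq\frac12|v|^2+2\lambda^2R^2\one_{|v|\leq2\lambda R}.
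\]
By the exclusion bound and (\ref{g}), $[\psi]_\Gamma\geq-C\lambda^{d+3}$. For a suitable $C$, the function $Y=[\psi]+C\lambda^{d+2}$ satisfies $\frac12E\leq Y\leq2E+C\lambda^{d+2}$. By (\ref{bal}),
\[
Y'\leq-\lambda E+C\lambda^{d+3}\leq-\frac\lambda2Y+C\lambda^{d+3}.
\]
Hence, for a constant $\bar C$,
\[
E(t)\leq4e^{-\lambda(t-s)/2}E(s)+\bar C\lambda^{d+2},\qquad0<s<t .
\]
In particular $E^*(s):=\esssup_{t>s}E(t)$ is finite for $s>0$. Suppose that $E^*(s)\leq2^j$ with $2^{j-2}\geq\bar C$, and choose $\lambda$ by $\bar C\lambda^{d+2}=2^{j-2}$. Then $E^*(s+6/\lambda)\leq2^{j-1}$. The delays $6/\lambda=C2^{-j/(d+2)}$ have a sum less than $\frac12$ over $j>j_*$, for some $j_*$ independent of $f$. Starting from $s=\frac12$ we get $E^*(1)\leq2^{j_*}$. Finally, the mass is at most $C+E$.\cqfd

A computation gives $1/u'(y)=y(1-\alpha y)(1+(1-\alpha)y)$, so that
\begin{equation}\label{u}
\frac\alpha y\leq u'(y)\leq\frac1y+\frac\alpha{1-\alpha y}.
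\end{equation}
With $\eta_0=f\log\frac fM-f+M$, it follows that $\alpha\eta_0\leq\eta(f)\leq\eta_0+C(f-M)^2$. The usual inequalities for $\eta_0$, among them $fz\leq\eta_0+Me^z$ with $z=\frac\beta2|v|^2$, then yield
\begin{align}
&c(\sqrt f-\sqrt M)^2\leq\eta(f)\leq C\min\Big(\frac{(f-M)^2}M,\ \jp v^2|f-M|\Big),\label{eta1}\\
&|v|^2f\leq C\eta(f)+Cm^{1/2}.\label{eta2}
\end{align}

\begin{lemma}\label{entropy}
For every $\delta>0$ there are $\epsilon_\delta>0$ and $T_\delta\geq1$, such that $H(t)\leq\delta$ for $\epsilon\leq\epsilon_\delta$ and $t\geq T_\delta$.
\end{lemma}
\pf{Lemma \ref{entropy}}
By (\ref{ent}), (\ref{eta1}) and Lemma \ref{energy},
\begin{equation}\label{H}
H'+D\leq C\epsilon^2,\qquad H\leq C\quad\text{on }[1,\infty[ .
\end{equation}
We use the right continuous representative of $H$. Let $\lambda\geq1$ and $0<\delta'\leq1$, and set
\[
\ell=2R\lambda,\qquad Z=\{v;\ \lambda^{-1}\leq|v|\leq\lambda\}.
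\]
Suppose that $\epsilon\leq\delta'$, and that for some $s\geq1$
\begin{equation}\label{smallD}
\int_s^{s+2\ell}D\,dt\leq\delta'.
\end{equation}
The inequality $(y-z)^2\leq(y+z)(y-z)\log\frac yz$, together with (\ref{Q1}) and the Cauchy-Schwarz inequality, gives
\[
\int_s^{s+2\ell}\int_{\Omega\times Z}|Q(f)|\leq C_\lambda\sqrt{\delta'}.
\]
A backward characteristic with velocity in $Z$ reaches the boundary within the time $\ell$. Integration along the characteristics therefore shows, with $I=[s+\ell,s+2\ell]$, that
\begin{equation}\label{Z}
\int_I\int_{\Omega\times Z}|f-M|+\int_I\int_{\Gamma_+}\one_Z|f-M|\,d\Gamma dt\leq C_\lambda\sqrt{\delta'}.
\end{equation}
By the energy inequality, $\int_I\int_{\Gamma_+}|v|^2fd\Gamma dt\leq C\ell$. So the velocities outside $Z$ contribute at most $C\ell/\lambda$ to $\int_I\int_{\Gamma_+}|v||f-M|d\Gamma dt$. Integrate the second relation of (\ref{bal}) over $I$, and subtract the same relation for $M$. Since $[x\cdot v]$ is bounded,
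\[
\frac1\ell\int_I\int|v|^2(f-M)\,dxdvdt\leq\frac C\lambda+C_\lambda\sqrt{\delta'}.
\]
Moreover
\[
\jp v^2|f-M|\leq2|v|^2(f-M)+4|v|^2(M-f)_++\one_{|v|\leq1}|f-M| .
\]
The last two terms are controlled by (\ref{Z}) on $Z$, and their integral over $\Omega\times Z^c$ is at most $C/\lambda$. By (\ref{eta1}), the mean value of $H$ over $I$ is thus at most $C/\lambda+C_\lambda\sqrt{\delta'}$. Fix $\lambda$, and then $\delta'$, so that this is less than $\delta/3$.

Take $\epsilon_\delta\leq\delta'$ so small that the source in (\ref{H}) contributes less than $\min(\delta/3,\delta'/2)$ over a time $2\ell$. Whether or not (\ref{smallD}) holds, we then have
\[
H(s+2\ell)\leq\max\Big(\frac{2\delta}3,\ H(s)-\frac{\delta'}2\Big),\qquad s\geq1 .
\]
The lemma follows by iterating this at most $1+C/\delta'$ times.\cqfd

\section{Control of large velocities and of the mass density.}
The energy above the speed $V$ after the time $s$ is measured by
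\[
\Theta(V,s)=\esssup_{t>s}\int_\Omega\theta_V(t,x)\,dx ,
\]
which is non-increasing in both variables. For $|v|\geq W$ and $t>2R/W$, the backward characteristic reaches the boundary, and so
\begin{equation}\label{duh}
f(t,x,v)\leq Ce^{-c|v|^2}+\int_0^{2R/W}Q^+(f)(t-\tau,x-\tau v,v)\,d\tau .
\end{equation}
The next lemma combines (\ref{duh}) with the dispersion of free transport (cf.\ \cite{CP}). It bounds the density above the speed $W$ pointwise, up to a remainder that only involves much higher speeds.

\begin{lemma}\label{disp}
Let $p=(2d+3)(d-1)+2$. For $s\geq1$, $1\leq W\leq N$ and $t>s+2R/W$,
\[
\int_{|v|\geq W}f(t,x,v)\,dv\leq C\Big(e^{-cW^2}+\frac1N+N^p\,\Theta(W/2,s)^\sigma\Big)+r(t,x),
\]
where $r\geq0$ and $\int_\Omega r(t,x)dx\leq CN^{-2}\Theta(N,s)$.
\end{lemma}
\pf{Lemma \ref{disp}}
The integral over $|v|\geq N$ is put into $r$. For $W\leq|v|\leq N$ use (\ref{duh}), and split the time integral at $\tau_0=N^{-2d-3}$.

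For $\tau\leq\tau_0$, (\ref{Q1}) gives $Q^+(f)\leq C(N^{d+2}+\theta_N)$. After integration in $(\tau,v)$, the first term contributes $C\tau_0N^{2d+2}=C/N$. The second contributes a function of $x$ with integral at most $C\tau_0N^d\Theta(N,s)$, which is put into $r$.

For $\tau\geq\tau_0$, (\ref{Q2}) gives $Q^+(f)\leq CN^2\theta_{W/2}^\sigma\rho_2^{1-\sigma}$, where the right hand side does not depend on the velocity. Change variables $v\mapsto x-\tau v$. By H\"older's inequality and Lemma \ref{energy}, the contribution is at most
\[
CN^2\,\Theta(W/2,s)^\sigma\int_{\tau_0}^\infty\tau^{-d}d\tau\leq CN^p\,\Theta(W/2,s)^\sigma .
\]
This proves the lemma.\cqfd

We come to the central estimate. For $V\geq1$ set
\begin{equation}\label{UW}
\kappa=2-\gamma\in\,]0,2],\qquad U=V^{\kappa/3},\qquad W=U^{1/d}.
\end{equation}

\begin{lemma}\label{step}
There are constants $K$ and $V_0$ such that, if $V\geq V_0$, $s\geq1$ and
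\begin{equation}\label{hyp}
\Theta(W/2,s)\leq(W/2)^{-K},
\end{equation}
then
\[
\Theta\Big(2V,s+\frac{3R}W\Big)\leq\frac CU\,\Theta(V/2,s)+Ce^{-cV^2}.
\]
\end{lemma}
\pf{Lemma \ref{step}}
Take $V_0$ so large that $UR\leq V/10$. It will be increased below. Set
\[
J=|v|^2-2Ux\cdot v+U^2R^2,\qquad A=V^2+U^2R^2,\qquad\phi=(J-A)_+,\qquad\chi=(A-J)_+ .
\]
For each $x\in\Omega$, $J$ is a collision invariant, and $|v-Ux|^2\leq J\leq(|v|+UR)^2$. Since $|2Ux\cdot v|\leq V|v|/5$,
\begin{equation}\label{phi}
\frac12|v|^2\one_{|v|\geq2V}\leq\phi\leq2|v|^2\one_{|v|\geq V/2},\qquad0\leq\chi\leq2V^2\one_{|v|\leq2V}.
\end{equation}
Write $\phi=(J-A)+\chi$. The first term is a combination of the functions in (\ref{bal}), with a positive coefficient for $|v|^2$. The second is Lipschitz with compact support, so that Green's formula applies to it. Therefore
\begin{align*}
&\frac d{dt}[J-A]+[J-A]_\Gamma\leq-2U[|v|^2],\\
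&\frac d{dt}[\chi]+[\chi]_\Gamma=2U[|v|^2\one_{J<A}]+\int_\Omega P\,dx,\qquad P(t,x):=\int Q(f)\chi\,dv .
\end{align*}
Add these relations and drop the outgoing flux of $\phi$, which is non-negative. By (\ref{phi}) and (\ref{g}),
\begin{equation}\label{ode}
\frac d{dt}[\phi]+U[\phi]\leq Ce^{-cV^2}+\int_\Omega P\,dx .
\end{equation}

Two bounds for $P$ are needed. Denote $\Delta\psi=\psi'+\psi'_*-\psi-\psi_*$. By (\ref{Q1}) the usual symmetrization is allowed for $\chi$, and $\Delta\chi=\Delta\phi$. Hence
\[
P=\frac12\int B\,\Pi^-\Delta\phi\,dvdv_*d\omega .
\]
Since $J\geq0$ and $J'+J'_*=J+J_*$,
\[
\Delta\phi\leq(J+J_*-A)_+-(J-A)_+-(J_*-A)_+\leq\min(J,J_*,A)\,\one_{J+J_*>A}.
\]
By symmetry it is enough to integrate over $|v|\geq|v_*|$. There $J+J_*>A$ implies that $|v|\geq V/2$, and thus that $B\leq CV^{-\kappa}|v|^2$. Also $J_*\leq CU^2$ for $|v_*|\leq W$, and $A\leq2V^2$. It follows that
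\[
P\leq CV^{-\kappa}\theta_{V/2}\Big(U^2W^d+V^2\int_{|v_*|\geq W}f_*\,dv_*\Big).
\]
As $U^2W^d=V^\kappa$, this gives the first bound,
\begin{equation}\label{P1}
P\leq C\theta_{V/2}\quad\text{outside}\quad S(t):=\Big\{x\in\Omega;\ \int_{|v|\geq W}f(t,x,v)dv>V^{-2}\Big\}.
\end{equation}
For the second bound let $L=V^{(d+2)/\kappa}$ and $N=(VL)^{d+2}$. Drop the loss term in the definition of $P$, use (\ref{phi}) and (\ref{Q1}), and split $\nu_\gamma(f)$ at $|w|=L$. Then, in all of $\Omega$,
\begin{equation}\label{P2}
P\leq CV^{d+2}\big(L^{d+2}+L^{-\kappa}\theta_L\big)\leq C(N+\theta_{V/2}).
\end{equation}

It remains to estimate the measure of $S(t)$. Both $V$ and $N$ are fixed powers of $W$, and $N\geq V^8$. So $K$ can be fixed with $N^pW^{-K\sigma}\leq V^{-3}$. By (\ref{hyp}), the first term on the right in Lemma \ref{disp} is then less than $\frac12V^{-2}$ for $V_0$ large. Thus $r>\frac12V^{-2}$ on $S(t)$, and
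\[
N|S(t)|\leq CV^2N^{-1}\Theta(N,s)\leq C\,\Theta(V/2,s),\qquad t>s+\frac{2R}W .
\]
For these times (\ref{P1}) and (\ref{P2}) give $\int_\Omega P\,dx\leq C\Theta(V/2,s)$. Moreover $[\phi]\leq2\Theta(V/2,s)$ for $t>s$. Integrating (\ref{ode}), we obtain
\[
[\phi](t)\leq\Big(2e^{-UR/W}+\frac CU\Big)\Theta(V/2,s)+Ce^{-cV^2},\qquad t>s+\frac{3R}W .
\]
Since $U/W\geq\sqrt U$, the lemma follows from the lower bound in (\ref{phi}).\cqfd

\begin{lemma}\label{iter}
There is $\delta_0>0$ such that, if $t_0\geq1$ and $H(t)\leq\delta_0$ for $t\geq t_0$, then
\[
\int\jp v^kf(t)\,dxdv\leq C_k,\qquad t\geq t_0+C,\quad k\in\N .
\]
The delay $C$ does not depend on $k$.
\end{lemma}
\pf{Lemma \ref{iter}}
By (\ref{eta2}),
\begin{equation}\label{start}
\Theta(V,t_0)\leq C\delta_0+Ce^{-cV^2},\qquad V\geq1 .
\end{equation}
In this proof fix $c,C$ so that both (\ref{start}) and Lemma \ref{step} hold. Let $U_j,W_j$ be given by (\ref{UW}) with $V=2^j$. Choose $j_0$, then $j_1>j_0$, and then $\delta_0$, so that
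\begin{align*}
&2Ce^{-c4^j}\leq2^{-(j+2)K}\quad\text{for }j\geq j_0,\\
&2^j\geq V_0,\quad W_j\geq2^{j_0+1},\quad2C\leq2^{-2K}U_j\quad\text{for }j\geq j_1,\\
&2C\delta_0\leq2^{-(j_1+1)K}.
\end{align*}
Set $t_j=t_0$ for $j\leq j_1$, and $t_{j+1}=t_j+3R/W_j$ for $j\geq j_1$. The total delay $\sum3R/W_j$ is finite. We claim that
\[
a_j:=\Theta(2^j,t_j)\leq2^{-(j+1)K},\qquad j\geq j_0 .
\]
For $j\leq j_1$ this follows from (\ref{start}). Suppose that it holds up to some $j\geq j_1$. There is $i$ with $j_0\leq i\leq j$ and $2^i\leq W_j/2<2^{i+1}$, and then
\[
\Theta(W_j/2,t_j)\leq a_i\leq(W_j/2)^{-K}.
\]
So Lemma \ref{step} applies, and gives
\begin{equation}\label{rec}
a_{j+1}\leq\frac C{U_j}a_{j-1}+Ce^{-c4^j}\leq2^{-(j+2)K}.
\end{equation}
The claim is proved, and (\ref{rec}) holds for all $j\geq j_1$. Since $U_j\to\infty$, the first inequality in (\ref{rec}) implies that $a_j\leq C_k2^{-jk}$ for every $k$. Summing over dyadic shells ends the proof.\cqfd

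\pf{Theorem \ref{T1}}
First let $f$ be dissipative. By Lemmas \ref{entropy} and \ref{iter}, there are $\epsilon_*$ and $T$, independent of $f$, such that all $\rho_l(t,\cdot)$ are bounded in $L^1(\Omega)$ for $t\geq T$. By H\"older's inequality and the exclusion bound, $\rho_l^{2d}\leq C\rho_{l'}$ for $l'$ large. Hence all $\rho_l(t,\cdot)$ are bounded in $L^{2d}(\Omega)$. By (\ref{Q2}), for every $k$ there is $l$ with
\begin{equation}\label{Q3}
Q^+(f)\leq C_k\jp v^{-k-d}\rho_l,\qquad|v|\geq1 .
\end{equation}
For a function $q\geq0$ on $\Omega$, H\"older's inequality gives
\begin{equation}\label{holder}
\int\jp v^{-d}q(x-\tau v)\,dv\leq C\tau^{-1/2}\|q\|_{L^{2d}} .
\end{equation}
Multiply (\ref{duh}) with $W=1$ by $\jp v^k$, and integrate over $|v|\geq1$. By (\ref{Q3}) and (\ref{holder}),
\[
\rho_k(t,x)\leq C_k,\qquad t\geq T+2R,\quad k\in\N .
\]
Inserting this bound into (\ref{Q3}) and (\ref{duh}) proves (\ref{main}) with $T_*=T+4R$.

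The bound (\ref{main}) is preserved by weak-$*$ limits, so it holds for admissible solutions. By Lemma \ref{gain} it implies that $\jp v^kQ^\pm(f)$ are bounded. The continuity in $L^1$ then follows by integration along characteristics, and the conservation laws by integrating (\ref{eq}) against $1$, $v$ and $|v|^2$.\cqfd

\section{Gaussian bounds, uniqueness and the asymptotic behavior.}
In this section (\ref{B2}) holds, $\epsilon\leq\epsilon_*$, $t\geq T_*$, and $f$ is admissible. For dissipative solutions, (\ref{eta1}) and Lemma \ref{energy} give $\|f-M\|_{L^1}\leq C\sqrt H$. Bounds on this norm pass to weak limits. So by Lemma \ref{entropy},
\begin{equation}\label{L1}
\sup_{t\geq s}\|f(t)-M\|_{L^1}\to0\quad\text{as }(s,\epsilon)\to(\infty,0),\quad\text{uniformly in }f .
\end{equation}

\begin{lemma}\label{unif}
For every $\delta>0$ there are $\epsilon_\delta,T_\delta>0$, such that $|f-M|\leq\delta$ for $\epsilon\leq\epsilon_\delta$ and $t\geq T_\delta$.
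\end{lemma}
\pf{Lemma \ref{unif}}
Let $h=f-M$ and $\varrho=\int\jp v|h|dv$. By (\ref{main}), $\varrho\leq C$. Write $Q(f)=F(f)\mathcal A(f)-f\mathcal N(f)$ with
\[
\mathcal A(f)=\int Bf'f'_*F(f_*)dv_*d\omega,\qquad\mathcal N(f)=\int Bf_*F(f')F(f'_*)dv_*d\omega .
\]
Since $\sup M<\frac1\alpha$, it holds that $|F(f)-F(M)|\leq C|h|$. Let $\lambda\geq1$ and $|v|\leq\lambda$. Then $M_*\leq C_\lambda\min(M',M'_*)$, because $mm_*=m'm'_*$. By (\ref{G}),
\[
|\mathcal A(f)-\mathcal A(M)|+|\mathcal N(f)-\mathcal N(M)|\leq C_\lambda\big(\nu_1(|h|)+G_1(|h|,f)+G_1(|h|,M)\big)\leq C_\lambda\varrho^\sigma .
\]
The function $y\mapsto F(y)\mathcal A(M)-y\mathcal N(M)$ is concave, equals $\mathcal A(M)$ at $y=0$, and vanishes at $y=M$. Hence, using (\ref{B2}),
\[
{\rm sgn}(h)\big(F(f)\mathcal A(M)-f\mathcal N(M)\big)\leq-\frac{\mathcal A(M)}M|h|=-\frac{\mathcal N(M)}{F(M)}|h|\leq-c|h| .
\]
Integrating along characteristics we get, for $t\geq s\geq T_*$ and $|v|\leq\lambda$,
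\begin{equation}\label{h}
|h(t,x,v)|\leq C\epsilon+Ce^{-c(t-s)}+C_\lambda\int_0^{t-s}e^{-c\tau}\varrho^\sigma(t-\tau,x-\tau v)\,d\tau .
\end{equation}
Since $2d\sigma\geq1$, we have $\int\varrho^{2d\sigma}dx\leq C\int\varrho\,dx\leq C\|h\|_{L^1}^{1/2}$. Integrate (\ref{h}) in $v$ by (\ref{holder}), and use (\ref{main}) for $|v|\geq\lambda$. This gives
\[
\varrho(t,x)\leq\frac C\lambda+C_\lambda\Big(\epsilon+e^{-c(t-s)}+\sup_{t'\geq s}\|h(t')\|_{L^1}^{1/(4d)}\Big).
\]
By (\ref{L1}), $\varrho$ tends uniformly to zero as $(t,\epsilon)\to(\infty,0)$. By (\ref{h}) the same holds for $h$ on $|v|\leq\lambda$. Finally $|h|\leq C/\lambda$ for $|v|\geq\lambda$, and $\lambda$ is arbitrary.\cqfd

The Gaussian tails come from the invariant $|(t-s)v-x|^2$, which is bounded at $t=s$ because $\Omega$ is bounded. The small constant produced by a high polynomial weight is used as in \cite{GMM}.

\begin{lemma}\label{gauss}
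There are $\epsilon',T'>0$, such that $f\leq Cm^{2/3}$ for $\epsilon\leq\epsilon'$ and $t\geq T'$.
\end{lemma}
\pf{Lemma \ref{gauss}}
The numbers $k\geq d+2$ and $V\geq1$ will be fixed below. For $s\leq t\leq s+1$ and $\Lambda\geq0$, set
\[
I=\frac{7\beta}{10}|(t-s)v-x|^2,\qquad\varphi=fe^{\min(I,\Lambda)},\qquad N=N(\Lambda)=\esssup_{[s,s+1]\times\Omega\times\R^d}\jp v^k\varphi .
\]
By (\ref{main}), $N$ is finite and continuous in $\Lambda$, and $N(0)\leq C_k$. Since $I\leq\frac{7\beta}{10}(|v|+R)^2$, Lemma \ref{unif} shows that, for $s$ large and $\epsilon$ small depending on $V$,
\begin{equation}\label{low}
\varphi\leq Ce^{-c|v|^2}\quad\text{for }|v|\leq V,\qquad\text{and so}\qquad\int\varphi\,dv\leq C+\frac{CN}V .
\end{equation}
Here $c$ and $C$ do not depend on $k$, $V$ or $\Lambda$.

The function $I$ is constant along characteristics, and $I\leq I'+I'_*$. At $t=s$ and on $\Gamma_-$ we have $\jp v^k\varphi\leq C_k$. Hence, for $|v|\geq V$,
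\begin{equation}\label{high}
\jp v^k\varphi(t,x,v)\leq C_k+C\jp v^{k-1}\esssup_{[s,s+1]\times\Omega}G_1(\varphi,\varphi)(v).
\end{equation}
For fixed $v$, split $\varphi=\varphi_1+\varphi_2$ with $\varphi_1(w)=\varphi(w)\one_{|w|\leq|v|/k}$. Then
\[
G_1(\varphi,\varphi)\leq2G_1(\varphi_1,\varphi)+G_1(\varphi_2,\varphi_2).
\]
By (\ref{G}) and homogeneity,
\[
G_1(\varphi_2,\varphi_2)\leq C\|\varphi_2\|_\infty\,\nu_1(\varphi_2)\leq C_kN^2\jp v^{d+1-2k}.
\]
By (\ref{carl}),
\[
G_1(\varphi_1,\varphi)\leq\frac{CN}{|v|}\int\varphi_1(w)\int_{(w-v)^\perp}\big(|y|^{2-d}+|v|^{2-d}\big)(|v|+|y|)\jp{v+y}^{-k}dy\,dw .
\]
In this integral $v\cdot y=w\cdot y$ and $|w|\leq|v|/k$, so that $\jp{v+y}^2\geq(1-2k^{-2})(\jp v^2+\frac12|y|^2)$. The substitution $y=\jp vz$ gives $G_1(\varphi_1,\varphi)\leq Cb_kN\jp v^{1-k}\int\varphi\,dw$, where
\[
b_k=\int_{\R^{d-1}}(1+|z|^{2-d})(1+|z|)\Big(1+\frac{|z|^2}2\Big)^{-k/2}dz\to0\quad\text{as }k\to\infty .
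\]
Together with (\ref{low}) and (\ref{high}), these bounds yield
\[
N\leq\bar C_k+Cb_kN+\frac{\bar C_k}VN^2,
\]
for a constant $\bar C_k\geq N(0)$ that does not depend on $V$. Fix $k$ with $Cb_k\leq\frac12$, and then $V>16\bar C_k^2$. The inequality now excludes the value $N=4\bar C_k$. By continuity, $N(\Lambda)<4\bar C_k$ for all $\Lambda$, and thus $f\leq Ce^{-I}$. For $0.99\leq t-s\leq1$ one has $I\geq\frac23\beta|v|^2-C$. The lemma follows, since $s$ is any sufficiently large time.\cqfd

\pf{Theorem \ref{T2}}
Let $\delta>0$. Interpolating between Lemmas \ref{unif} and \ref{gauss}, we find $\epsilon_1$ and $T_1$ such that all admissible solutions satisfy
\begin{equation}\label{close}
f\leq Cm^{2/3},\qquad|f-M|\leq\delta\,m^{3/5},\qquad t\geq T_1 .
\end{equation}
For small $\delta$ this proves the first assertion, and the solutions stay in an interval where $F$ is smooth.

Write $f-\tilde f=\tilde M\psi$, where $\tilde M=1/u'(M)$ is comparable to $m$. Regard $\Pi=\Pi^+-\Pi^-$ as a function of the four values of $f$. Since
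\[
\Pi=F(f)F(f_*)F(f')F(f'_*)\big(e^{u(f')+u(f'_*)}-e^{u(f)+u(f_*)}\big),
\]
its differential at $M$ in the direction $\tilde M\psi$ is $\mathcal W\Delta\psi$, with
\[
\mathcal W=mm_*F(M)F(M_*)F(M')F(M'_*).
\]
This weight is comparable to $mm_*$. On the segment between $f$ and $\tilde f$, the partial derivative
\[
\frac{\partial\Pi}{\partial f}=f'f'_*F(f_*)\frac{dF}{dy}(f)-f_*F(f')F(f'_*)
\]
differs from its value at $M$ by at most $C\delta m_*^{3/5}$. This follows from (\ref{close}) and $m'm'_*=mm_*$. The other three derivatives are symmetric to this one. Hence $\Pi(f)-\Pi(\tilde f)=\mathcal W\Delta\psi+\mathcal R$, where $|\mathcal R|$ is bounded by the sum of $C\delta\,mm_*^{3/5}|\psi|$ and its three images under the collision symmetries. Set
\[
\|\psi\|^2=\int\jp vm\psi^2dxdv,\qquad\mathcal L=\int B\mathcal W(\Delta\psi)^2dxdvdv_*d\omega .
\]
By the symmetries, the Cauchy-Schwarz inequality and $\gamma\leq1$,
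\begin{align}
\int B|\mathcal R||\psi|&\leq C\delta\int Bmm_*^{3/5}|\psi|\big(|\psi|+|\psi_*|+|\psi'|+|\psi'_*|\big)\nonumber\\
&\leq C\delta\Big(\int Bmm_*^{1/5}\psi^2\Big)^{1/2}\Big(\int Bmm_*\psi^2\Big)^{1/2}\leq C\delta\|\psi\|^2.\label{rem}
\end{align}

Next we show that
\begin{equation}\label{coer}
\|\psi\|^2\leq C\mathcal L+C\int|v|\tilde M\psi^2dxdv .
\end{equation}
Only small velocities need an argument. Let $0<b\leq1$. Multiply the inequality
\[
\psi^2\leq4\big((\Delta\psi)^2+\psi_*^2+(\psi')^2+(\psi'_*)^2\big)
\]
by $B$, and integrate over $x$, $\omega$, $|v|\leq b$ and $r_B+1\leq|v_*|\leq r_B+2$. By (\ref{B2}) and (\ref{carl}),
\begin{align*}
c\int_{|v|\leq b}\psi^2dxdv&\leq C\mathcal L+C\int_{|v|\leq b}\int_{|w|\leq r_B+3}\big(1+|v-w|^{1-d}\big)\psi^2(x,w)\,dxdwdv\\
&\leq C\mathcal L+Cb\|\psi\|^2 .
\end{align*}
Taking $b$ small proves (\ref{coer}).

Now use the weight $\zeta=\Lambda-x\cdot v/|v|$ with $\Lambda\geq2R$. Weights of this kind appear in \cite{DD}. It holds that $\frac\Lambda2\leq\zeta\leq2\Lambda$ and $v\cdot\nabla_x\zeta=-|v|$, and $\psi=0$ on $\Gamma_-$. Multiply the equation for $f-\tilde f$ by $2\zeta\psi$ and integrate. All integrals converge by (\ref{close}). Since $\int B\mathcal W\psi\Delta\psi=-\frac14\mathcal L$, (\ref{rem}) gives
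\[
\frac d{dt}\int\zeta\tilde M\psi^2dxdv\leq-\int|v|\tilde M\psi^2dxdv-\frac\Lambda2\mathcal L+C\mathcal L^{1/2}\|\psi\|+C\Lambda\delta\|\psi\|^2 .
\]
Fix $\Lambda$ large and then $\delta$ small. By (\ref{coer}) the right hand side is at most $-c\|\psi\|^2$, which proves (\ref{contr}).

If $g$ does not depend on time, apply (\ref{contr}) to $\tilde f=f(\cdot+\tau)$, $\tau>0$. By (\ref{close}), the integral at $s=T_1$ is bounded independently of $\tau$. So $f(t)$ converges exponentially to some $f_\infty\leq Cm^{2/3}$. By dominated convergence $f_\infty$ is a stationary weak solution. It is the limit of the admissible solutions $f(\cdot+j)$, hence admissible by a diagonal argument. By (\ref{contr}), every other admissible solution converges to it.\cqfd

\section{Approximations and existence for fermions.}
The construction adapts those of \cite{D} and \cite{L} to the present boundary condition.

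\medskip
\pf{Theorem \ref{T3}}
For $j\geq1$, replace $B$, $f_0$ and $g$ by
\[
B_j=B\one_{|v|^2+|v_*|^2\leq j^2},\qquad f_{0,j}=f_0+\frac{M-f_0}j,\qquad g_j=g+\frac{M-g}j .
\]
Then (\ref{B1}) and (\ref{g}) still hold. Let $Q_j$, $\mathcal A_j$, $\mathcal N_j$ be defined with the kernel $B_j$. Given $f$ with values in $[0,1]$, the linear equation
\[
\partial_t\tilde f+v\cdot\nabla_x\tilde f=(1-\tilde f)\mathcal A_j(f)-\tilde f\mathcal N_j(f)
\]
with data $f_{0,j}$, $g_j$ has a solution with values in $[0,1]$. The map $f\mapsto\tilde f$ is a contraction in $L^\infty$ on a time interval that does not depend on the data. Repeating this step gives a global solution $f_j$. For $|v|>j$ it solves the free transport equation. For $|v|\leq j$, both $f_j$ and $1-f_j$ are at least $c_je^{-C_jt}$. The equation can therefore be multiplied by $1$, $x\cdot v$, $|v|^2$ and $u(f_j)-u(M)$, which shows that $f_j$ is dissipative. Its mass and energy are bounded on bounded time intervals, uniformly in $j$.

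Let $f$ be the weak-$*$ limit of a subsequence. It remains to pass to the limit in the collision term. By (\ref{Q1}),
\[
|Q_j(f_j)|\leq C\Big(L^{d+2}+L^{-\kappa}\int\jp w^2f_j\,dw\Big),\qquad|v|\leq L,\quad L\geq1,
\]
so the sequence $(Q_j(f_j))$ is locally uniformly integrable. The averaging lemma (\cite{GLPS}, see also \cite{CIP}) states that, for a bounded sequence with locally uniformly integrable transport derivatives, the velocity averages against $C_c$ functions are relatively compact in $L^1_{loc}$. After a further extraction,
\[
f_j(t,x,\cdot)\rightharpoonup f(t,x,\cdot)\quad\text{weak-$*$ in }L^\infty(\R^d),\quad\text{for a.a. }(t,x).
\]

Integrate $Q_j(f_j)$ against a bounded test function with compact support. By Lemma \ref{gain} with $\gamma=2$, the collisions with $|v-v_*|\geq L$ contribute $O(L^{-\kappa})$, uniformly in $j$ and also for $f$. On the remaining bounded set, $B_j=B$ for large $j$. Since $\alpha=1$, the quartic terms in $\Pi^+-\Pi^-$ cancel, and each remaining monomial omits at least one of the four velocities. By the collision symmetries this may be taken to be $v_*$. By dominated convergence in $(t,x)$, it is thus enough to pass to the limit in
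\[
\int\Psi(v,v_*,\omega)\,p_j(v)\,q_j(v')\,r_j(v'_*)\,dvdv_*d\omega ,
\]
where $\Psi\in L^1$, and $p_j,q_j,r_j$ converge weak-$*$ in $L^\infty(\R^d)$. By density we may assume that $\Psi=\psi_0(\omega)\psi_1(v)\psi_2(v')\psi_3(v'_*)$, with continuous factors of compact support. The integral then equals
\[
\int\psi_0(\omega)(\psi_1p_j)(v)\Big(\int_\R(\psi_2q_j)(v+z\omega)dz\Big)\Big(\int_{\omega^\perp}(\psi_3r_j)(v+b)db\Big)dvd\omega .
\]
The two brackets are an X-ray transform and a Radon transform. On $L^2$ functions with a fixed compact support these transforms gain at least half a derivative, and so are compact into $L^2_{loc}(dvd\omega)$ (\cite{Na}, Chapter II). Both brackets are therefore bounded and converge strongly, and the integral converges to the expected limit.

Passing to the limit in Green's formula shows that $f$ is a weak solution with initial value $f_0$ and in-flow $g$. It is admissible by construction.\cqfd

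\noindent\underline{\bf Remark.}\\
For $\alpha<1$, also replace $F$ by $F_j(y)=\min(F(y),j(1-\alpha y))$, and define the entropy accordingly. Since $F_j(y)/(1-\alpha y)$ is Lipschitz, the contraction argument gives global dissipative approximations for all data. For large $j$ the equilibrium $M$ is unchanged. Sections 3 and 4 use the filling factor only through $0\leq F\leq\frac1\alpha$ and (\ref{u}), which hold for $F_j$. So (\ref{main}) holds for these approximations, uniformly in $j$, and for their weak limits.

\end{document}
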